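\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\allowdisplaybreaks
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathcal E}
\newcommand{\Y}{\mathsf Y}
\newcommand{\Oi}{\mathcal O_{\mathrm{int}}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\bh}{\mathbf h}
\newcommand{\bt}{\mathbf t}
\newcommand{\by}{\mathbf y}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Folding quantum affine $\fsl_\infty$]{Folding representations of quantum affine $\fsl_\infty$ to quantum toroidal algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
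We prove Hernandez's conjecture that folding the $q$-character of a simple integrable highest weight $\U_q(\widehat{\fsl}_\infty)$-module gives the $q$-character of an actual module for the quantum toroidal algebra of $\fsl_N$. More generally, folding is positive for every Galois covering of diagrams with locally indicable group, while it can fail for every group with torsion. For $N\ge3$, we also lift Hernandez's folding map to an exact faithful functor.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the passage from representations of the quantum affine algebra of $\fsl_\infty$ to representations of quantum toroidal algebras of type $A$. Throughout, $q\in\C^\times$ is not a root of unity, and the central charge is trivial.

\subsection{Quantum toroidal algebras and folding}
The quantum toroidal algebra $\E_N(d)$ (\cite{GKV,VV}) is the quantum affinization of the cyclic Dynkin diagram with $N$ nodes. Besides $q$, it depends on a parameter $d\in\C^\times$, and $\E_N(1)$ is usually written $\U_q(\fsl_N^{\mathrm{tor}})$. Its simple integrable modules in category $\mathcal O$ are labelled by monomials in variables $Y_{i,u}$ (\cite{Mi,Na,H1}), and they are studied through the $q$-characters of Frenkel and Reshetikhin (\cite{FR}).

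The cycle is covered by the infinite line, whose quantum affinization $\U_\infty=\U_q(\widehat{\fsl}_\infty)$ is a union of quantum affine algebras. In \cite{H3}, Hernandez considered the folding map $Y_{i,u}\mapsto Y_{i\bmod N,u}$. He showed that it takes $q$-characters in the category $\Oi$ of $\U_\infty$ to virtual $q$-characters, and he proposed the following.

\begin{conj}[{\cite[Conjecture 5.3]{H3}}]\label{conj}
For every simple $\U_\infty$-module in $\Oi$, the folded $q$-character is the $q$-character of an actual representation of $\U_q(\fsl_N^{\mathrm{tor}})$.
\end{conj}

Hernandez proved this for Kirillov--Reshetikhin modules. Mansuy (\cite{Ma}) proved an analogue for certain extremal modules, which lie outside $\mathcal O$ and are not treated here. Recently, Silberberg (\cite{Si}) obtained further cases for even $N$ by folding cluster algebras. He also conjectured that a specific toroidal module is imaginary, and showed that this would follow from Conjecture \ref{conj}. For coverings of quivers, Negu\c t and Wang (\cite{NW}) proved that the fold of a simple $q$-character is simple when the highest weight is ``acceptable''. In general the fold is not simple (Remark \ref{rem}), and the signs of its multiplicities are the point at issue.

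\subsection{The second parameter}
Our starting point is an idea of Chen, Huang, Kong and Tan (\cite{CHKT}). They describe restricted $\E_N(d)$-modules, for generic $d$, as equivariant modules for a quantum vertex algebra of $\widehat{\fsl}_\infty$. The mechanism is that a generic parameter unrolls the cycle: the nodes $i+kN$ of the line correspond to one toroidal current, rescaled by different powers of $d$.

The parameter does not appear in Conjecture \ref{conj}, so we insert it as an indeterminate. The currents at the nodes $i+kN$ then have disjoint supports and can be assembled into toroidal currents. The resulting formulas have poles at $d=1$, but an invariant lattice can still be specialized. Our formulas have the shape of those of Hayashi and Misra--Miwa (\cite{Ha,MM}), and the use of a lattice follows Hernandez's fusion product (\cite{H1,H2}). At the level of characters, the generic step is of the same kind as the covering theorem of \cite{NW}; see also \cite{BT}. We prove it directly.

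\subsection{Outline and main results}
Section 2 sets up highest weight modules for an arbitrary graph with rational functions on its edges. This includes the quantum affinizations of all symmetrizable Kac--Moody algebras.

In Section 3, we prove that folding is positive for every Galois covering with locally indicable group (Theorems \ref{th:Z} and \ref{th:G}). This includes the universal covering of any Dynkin diagram. We also show that positivity fails for finite coverings of even cycles (Proposition \ref{pr:torsion}).

In Section 4, we make the affine Yangian act on modules for the Yangian of $\fsl_\infty$ by formulas without poles. The main result is Theorem \ref{th:main}: Conjecture \ref{conj} is true, and for $N\ge3$ it holds for every $d$ and is realized at $d=1$ by an exact faithful functor. By \cite{Si}, Silberberg's conjecture is therefore true as well.

We write $\N=\{0,1,2,\dots\}$ and $\delta(z)=\sum_{n\in\Z}z^n$. The expansions of a rational function $f(z)$ at $\infty$ and at $0$ are denoted by $f^+$ and $f^-$.

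\section{Highest weight modules attached to diagrams}

In this section, we introduce modules that satisfy only the relations involving the Cartan currents. The other relations of a quantum affinization hold automatically on the simple ones.

\subsection{Diagrams and their modules}
Let $\Bbbk$ be a field containing $\C$.

\begin{dfn}
A \emph{diagram} over $\Bbbk$ is a locally finite graph $\Gamma$, with loops and multiple edges allowed, together with functions $\zeta_e\in\Bbbk(x)^\times$ indexed by the oriented edges, such that $\zeta_{\bar e}(x)=\zeta_e(x^{-1})^{-1}$. Here $\bar e$ is the reverse of $e$, and a loop also has two orientations.
\end{dfn}

Let $I$ be the set of nodes of $\Gamma$, and set
\[
g_{ij}(x)=\prod_{e:i\to j}\zeta_e(x),\qquad Q^+=\bigoplus_{i\in I}\N\alpha_i .
\]

\begin{dfn}
A \emph{$\Gamma$-module} is a vector space $V=\bigoplus_{\beta\in Q^+}V_\beta$ with series of operators $x_i^\pm(z)=\sum_{r\in\Z}x^\pm_{i,r}z^{-r}$ and $\phi_i^\pm(z)$ for $i\in I$. We require $x^\pm_{i,r}V_\beta\subset V_{\beta\mp\alpha_i}$, $\phi_i^\pm(z)|_{V_\beta}\in\mathrm{End}(V_\beta)((z^{\mp1}))$, and, for $\epsilon,\epsilon'=\pm$,
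\begin{align*}
&(\mathrm R1)\quad [\phi_i^\epsilon(z),\phi_j^{\epsilon'}(w)]=0,\\
&(\mathrm R2)\quad \phi_i^\epsilon(z)x_j^\pm(w)=g_{ij}(z/w)^{\pm1}x_j^\pm(w)\phi_i^\epsilon(z),\\
&(\mathrm R3)\quad [x_i^+(z),x_j^-(w)]=\delta_{ij}\,\delta(z/w)\big(\phi_i^+(z)-\phi_i^-(z)\big).
\end{align*}
In (R2) the function is expanded at $z=\infty$ for $\epsilon=+$ and at $z=0$ for $\epsilon=-$.
\end{dfn}

Write $V_n$ for the sum of the $V_\beta$ with $\beta$ of height $n$. An \emph{$\ell$-weight} is a family $\Psi=(\Psi_i)_{i\in I}$ in $\Bbbk(z)^\times$ with $\Psi_i=1$ for almost all $i$. For example, $A_{j,a}=(g_{ij}(z/a))_{i\in I}$ is an $\ell$-weight for $a\in\Bbbk^\times$. A module has \emph{highest weight} $\Psi$ if it is generated by a nonzero $v\in V_0$ with $\phi_i^\pm(z)v=\Psi_i^\pm(z)v$.

As usual, (R2) and (R3) make the free algebra on the $x^-_{i,r}$ into a universal module of highest weight $\Psi$. Its unique simple quotient is denoted by $L(\Psi)$. A highest weight module is simple if and only if no nonzero vector of positive height is killed by all $x^+_{i,r}$.

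We will use the following calculus for series with values in linear maps between finite-dimensional spaces. A series $x(z)$ is \emph{supported on} $S\subset\Bbbk^\times$ if $P(z)x(z)=0$ for a product $P$ of factors $z-a$ with $a\in S$. It can then be multiplied, on either side, by an operator-valued rational function without poles on $S$: one replaces the function by a polynomial congruent to it modulo $P$. Likewise, $x(z)x'(w)$ can be multiplied by a function regular on the product of the supports. By the Chinese remainder theorem, $x(z)$ is a finite sum of \emph{components} supported at single points, each a polynomial multiple of $x(z)$.

For a Laurent polynomial $h$, the constant term of $h(f^+-f^-)$ is the sum of the residues of $hf\,dz/z$ at the nonzero finite poles. Hence, if $f_1,\dots,f_r$ commute and their nonzero finite poles lie in pairwise disjoint subsets of $\Bbbk^\times$, then
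\begin{equation}\label{eq:pf}
(f_1\cdots f_r)^+-(f_1\cdots f_r)^-=\sum_k(f_k^+-f_k^-)\prod_{l\ne k}f_l .
\end{equation}

\subsection{$q$-characters}
In this subsection $\Bbbk=\C$. Let $V_{\beta,\Psi}\subset V_\beta$ be the joint generalized eigenspace of the $\phi_i^\pm(z)$ with eigenvalues $\Psi_i^\pm(z)$. Call $V$ \emph{admissible} if all $V_n$ are finite-dimensional and $V=\bigoplus V_{\beta,\Psi}$. In that case, set
\[
\chi_q(V)=\sum_{\beta,\Psi}\dim V_{\beta,\Psi}\;e^{-\beta}[\Psi].
\]
For quantum affinizations, the next lemma is standard (cf.\ \cite{H1,GTL}).

\begin{lem}\label{le:L}
Let $L=L(\Psi)$, and let $B_n$ be the finite set of nodes at distance at most $n$ from $\{i\mid\Psi_i\ne1\}$.
\begin{enumerate}
\item[(a)] If $i\notin B_n$, then $x_i^\pm(z)=0$ and $\phi_i^\pm(z)=1$ on $L_n$.
\item[(b)] The space $L_n$ is finite-dimensional. On it, the $x_i^\pm(z)$ are supported on $\C^\times$, and $\phi_i^\pm(z)$ are the expansions of one rational function $\phi_i(z)$.
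\item[(c)] The component of $x_j^\pm(z)$ at $a$ multiplies $\ell$-weights by $A_{j,a}^{\pm1}$. In particular, $L$ is admissible and each $\phi_i(z)$ is invertible.
\item[(d)] The terms of height at most $n$ in $\chi_q(L)$ depend only on $\Psi$ and the full subdiagram on $B_n$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove (a) and (b) by induction on $n$. The assertions on $x_i^+$, $\phi_i^\pm$ and the dimension are clear for $n=0$. Assume them for $L_n$, and assume everything for $L_{n-1}$. For $u\in L_n$,
\begin{equation}\label{eq:comm}
x_j^+(w)x_i^-(z)u=x_i^-(z)x_j^+(w)u+\delta_{ij}\delta(z/w)\big(\phi_i^+(z)-\phi_i^-(z)\big)u .
\end{equation}
The right side is killed by a nonzero polynomial $P(z)$ independent of $j$ and $u$, and we can take $P=1$ if $i\notin B_n$. Since $L$ is simple, $P(z)x_i^-(z)=0$ on $L_n$. So $L_{n+1}$ is spanned by finitely many spaces $x^-_{i,r}L_n$ with $i\in B_n$.

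Now \eqref{eq:comm} gives the assertions on $x_j^+$ for $L_{n+1}$. Those on $\phi_j^\pm$ follow from (R2). Indeed, modulo $P(w)$ the function $g_{ji}(z/w)^{-1}$ is a polynomial in $w$ over $\C(z)$, and it equals $1$ if $i\in B_n$ and $j\notin B_{n+1}$.

Part (c) follows from (R2), as $w-a$ acts nilpotently on the component of $x_j^\pm(w)$ at $a$. For (d), consider the sum of the $L_\beta$ with $\beta$ supported on $B_n$. It contains $L_0,\dots,L_n$ by (a), and it is killed by $x_i^+(z)$ for $i\notin B_n$. Hence it is the simple highest weight module for the subdiagram.
\end{proof}

Let $\chi$ be an integral combination of the symbols $e^{-\beta}[\Psi]$ with finitely many terms of each height. By triangularity, there is a unique expansion of the same kind
\[
\chi=\sum_{\beta,\Psi}n_{\beta,\Psi}\,e^{-\beta}\chi_q(L(\Psi)).
\]
The integers $n_{\beta,\Psi}$ of height at most $n$ depend only on the terms of $\chi$ of height at most $n$. We call $\chi$ \emph{positive} if all $n_{\beta,\Psi}\ge0$.

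\begin{lem}\label{le:pos}
The series $\chi$ is positive if and only if it is the $q$-character of an admissible module.
\end{lem}

\begin{proof}
A positive series is realized by a direct sum of simple modules with shifted gradings. Conversely, let $V$ be admissible, fix $n$, and use induction on $\sum_{k\le n}\dim V_k$. A homogeneous joint eigenvector of smallest height generates a shifted highest weight module $V'$. If $V''$ is its maximal proper submodule, then $V'/V''$ is simple, and the induction hypothesis applies to $V''$ and $V/V'$.
\end{proof}

\subsection{Quantum affinizations}
Let $C=(c_{ij})$ be a generalized Cartan matrix with locally finite Dynkin graph, and let $b_{ij}=r_ic_{ij}$ be symmetric, with $r_i$ positive integers. Choose $d_{ij}=d_{ji}^{-1}\in\Bbbk^\times$, equal to $1$ unless $c_{ij}<0$. Add a loop at each node of the Dynkin graph. Put the function $(q^{b_{ii}}x-1)/(x-1)$ on one orientation of the loop at $i$, and choose the functions on the other edges so that
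\[
g_{ij}(x)=\frac{q^{b_{ij}}d_{ij}x-1}{d_{ij}x-q^{b_{ij}}}\qquad(i,j\in I).
\]
Let $\U_C$ be the algebra generated by the coefficients of $x_i^\pm(z)$ and of power series $\phi_i^\pm(z)$ in $z^{\mp1}$. Its relations are (R1)--(R3), $\phi_i^+(\infty)\phi_i^-(0)=1$, and
\begin{align*}
&(\mathrm R4)\quad (d_{ij}z-q^{\pm b_{ij}}w)x_i^\pm(z)x_j^\pm(w)=(q^{\pm b_{ij}}d_{ij}z-w)x_j^\pm(w)x_i^\pm(z),\\
&(\mathrm R5)\quad \mathop{\mathrm{Sym}}_{z_1,\dots,z_n}\sum_{k=0}^n(-1)^k\binom nk_{q^{r_i}}x_i^\pm(z_1)\cdots x_i^\pm(z_k)x_j^\pm(w)x_i^\pm(z_{k+1})\cdots x_i^\pm(z_n)=0,
\end{align*}
where $i\ne j$ and $n=1-c_{ij}$ in (R5). For $d_{ij}=1$ this is the quantum affinization of \cite{H1}, with $x_i^+$ multiplied by $q^{r_i}-q^{-r_i}$. The action of the rest of the Cartan subalgebra is recorded by our grading.

\begin{lem}\label{le:serre}
If each $\Psi_i$ is regular at $0$ and $\infty$ with $\Psi_i(0)\Psi_i(\infty)=1$, then $L(\Psi)$ is a $\U_C$-module.
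\end{lem}

\begin{proof}
The conditions on $\phi_i^\pm$ follow from (R2). Fix $i\neq j$, and let $\U$ be the algebra of the corresponding $2\times2$ matrix. Rescaling the variable at $j$ reduces to $d_{ij}=1$. By \cite[Theorem 3.2]{H1}, multiplication is then an isomorphism $\U^-\otimes\U^0\otimes\U^+\to\U$, where $\U^\pm$ is generated by the $x^\pm$ and $\U^0$ is presented by the relations among the $\phi^\pm$ alone.

Let $\mathcal I^\pm$ be the kernel of the map onto $\U^\pm$ from the free algebra on its generators. For $f\in\mathcal I^-$ and $l\in I$, rewrite $[x^+_{l,r},f]$ by (R2) and (R3), with the $\phi^\pm$ on the right. The result is zero if $l\ne i,j$. Otherwise it vanishes in $\U$, so it lies in $\mathcal I^-\otimes\U^0$. By induction on its height, every homogeneous vector $fu$ with $u\in L(\Psi)$ is thus killed by all $x^+_{l,r}$, and so is zero. Similarly, $[\mathcal I^+,x^-_{l,r}]\subset\U^0\otimes\mathcal I^+$. Since $\mathcal I^+$ kills the highest weight vector, it kills $L(\Psi)$.
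\end{proof}

Let $\Gamma_\infty(d)$ be the diagram of type $A_\infty$, with $I=\Z$, $r_i=1$ and $d_{i,i+1}=d\in\C^\times$. Let $\Gamma_N(d)$ be its quotient by the translations $N\Z$. The algebra of $\Gamma_\infty(1)$ is $\U_\infty$, and for $N\ge3$ the algebra of $\Gamma_N(d)$ is $\E_N(d)$. The parameter used in \cite{CHKT} is $d^{-1}$.

Let $Y_{i,u}$ be the $\ell$-weight with $i$-th component $q(z-uq^{-1})/(z-uq)$ and all others $1$. A \emph{dominant monomial} is a finite product of these. The simple objects of $\Oi(\U_\infty)$ are the $L(m)$ with $m$ dominant, and they are locally finite for the subalgebra of any finite interval of nodes (\cite{H3}). Replacing $z$ by $d^{-i}z$ at the node $i$ turns $\Gamma_\infty(1)$-modules into $\Gamma_\infty(d)$-modules. Accordingly, we define a multiplicative map
\[
F_{N,d}:\quad Y_{i,u}\mapsto Y_{i\bmod N,\,d^iu},\qquad e^{-\alpha_i}\mapsto e^{-\alpha_{i\bmod N}}.
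\]
Hernandez's map is $F_{N,1}$.

\section{Positivity of folding}

In this section, we study folding along a covering of diagrams over $\C$. Let $G$ be a group, and let $e\mapsto\nu_e\in G$ be a function on the oriented edges of $\Gamma$ with $\nu_{\bar e}=\nu_e^{-1}$. The \emph{$G$-covering} $\rho:\Gamma^\nu\to\Gamma$ has nodes $I\times G$. For every $e:i\to j$ and $k\in G$, it has an edge $(i,k)\to(j,k\nu_e)$ carrying $\zeta_e$. Every Galois covering with group $G$ has this form. For any covering $\rho$, set
\[
(\rho_*\Psi)_i=\prod_{\rho(a)=i}\Psi_a,\qquad \rho_*\big(e^{-\beta}[\Psi]\big)=e^{-\rho(\beta)}[\rho_*\Psi].
\]
We call $\rho$ \emph{positive} if $\rho_*\chi_q(L(\Psi))$ is positive for all $\Psi$. Since $\rho_*$ preserves heights, a composite of positive coverings is positive.

\subsection{Folding with a generic parameter}
Let $G=\Z$, and let $K=\C(p)$ with $p$ an indeterminate. Let $\Gamma_p$ be the diagram over $K$ obtained from $\Gamma$ by replacing $\zeta_e(x)$ with $\zeta_e(p^{\nu_e}x)$. For an $\ell$-weight $\Psi$ of $\Gamma^\nu$, set
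\[
\Psi^p_i(z)=\prod_{k\in\Z}\Psi_{(i,k)}(p^{-k}z).
\]
On $V=K\otimes L(\Psi)$, consider the rescaled currents
\[
\tilde x^\pm_{i,k}(z)=x^\pm_{(i,k)}(p^{-k}z),\qquad \psi_{i,k}(z)=\phi_{(i,k)}(p^{-k}z).
\]
They satisfy (R1) and (R3). By Lemma \ref{le:L}, on each $V_n$ the series $\tilde x^\pm_{i,k}(z)$ is supported on $p^k\C^\times$, and the nonzero finite poles of $\psi_{i,k}(z)^{\pm1}$ lie in $p^k\C^\times$. These sets are disjoint for different $k$. Relation (R2) becomes the identity of rational functions in $z$
\begin{equation}\label{eq:R2}
\psi_{i,k}(z)\tilde x^\pm_{j,l}(w)=\prod_{e:i\to j,\ k+\nu_e=l}\zeta_e(p^{\nu_e}z/w)^{\pm1}\;\tilde x^\pm_{j,l}(w)\psi_{i,k}(z).
\end{equation}
Put $\psi^<_{i,k}=\prod_{l<k}\psi_{i,l}$ and $\psi^>_{i,k}=\prod_{l>k}\psi_{i,l}$. By disjointness, we may define
\[
X^+_{i,k}(z)=\tilde x^+_{i,k}(z)\psi^<_{i,k}(z),\qquad X^-_{i,k}(z)=\tilde x^-_{i,k}(z)\psi^>_{i,k}(z).
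\]
With $\gamma_i=\prod_{e:i\to i,\ \nu_e>0}\zeta_e(p^{\nu_e})^{-1}\in K^\times$, set
\begin{equation}\label{eq:action}
X_i^+=\gamma_i^{-1}\sum_kX^+_{i,k},\qquad X_i^-=\sum_kX^-_{i,k},\qquad \Phi_i=\prod_k\psi_{i,k}.
\end{equation}
All these sums and products are finite on each $V_n$.

\begin{prop}\label{pr:generic}
The currents \eqref{eq:action} make $V$, graded through $\rho$, into the simple $\Gamma_p$-module $L(\Psi^p)$.
\end{prop}

\begin{proof}
Relation (R1) is clear, and (R2) is the product of \eqref{eq:R2} over $k$. For (R3), fix $(i,k)$ and $(j,l)$, and set
\[
D(x)=\prod_{e:i\to j,\ k+\nu_e>l}\zeta_e(p^{\nu_e}x)^{-1}.
\]
By \eqref{eq:R2} and $\zeta_{\bar e}(x)=\zeta_e(x^{-1})^{-1}$, the same factor occurs in both of the relations
\begin{align*}
\psi^<_{i,k}(z)\tilde x^-_{j,l}(w)&=D(z/w)\,\tilde x^-_{j,l}(w)\psi^<_{i,k}(z),\\
\psi^>_{j,l}(w)\tilde x^+_{i,k}(z)&=D(z/w)\,\tilde x^+_{i,k}(z)\psi^>_{j,l}(w).
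\end{align*}
For $z\in p^k\C^\times$ and $w\in p^l\C^\times$, the argument of each factor of $D$ lies in $p^{k+\nu_e-l}\C^\times$, hence outside $\C$. So $D(z/w)^{\pm1}$ is regular on the supports, and we obtain
\[
[X^+_{i,k}(z),X^-_{j,l}(w)]=D(z/w)\,[\tilde x^+_{i,k}(z),\tilde x^-_{j,l}(w)]\,\psi^<_{i,k}(z)\psi^>_{j,l}(w).
\]
This vanishes unless $(i,k)=(j,l)$. In that case $D(1)=\gamma_i$, and it equals
\[
\gamma_i\,\delta(z/w)\big(\psi^+_{i,k}(z)-\psi^-_{i,k}(z)\big)\prod_{k'\ne k}\psi_{i,k'}(z).
\]
Summing over $k$ and using \eqref{eq:pf} gives (R3).

On each $V_n$, the series $X^\pm_{i,k}(z)$ is a polynomial multiple of $X_i^\pm(z)$, because the supports are disjoint. Moreover, by the definitions and \eqref{eq:R2},
\[
\tilde x^-_{i,k}(z)=X^-_{i,k}(z)\psi^>_{i,k}(z)^{-1},\qquad \tilde x^+_{i,k}(z)=\gamma_i^{-1}\psi^<_{i,k}(z)^{-1}X^+_{i,k}(z).
\]
The first formula shows that $V_0$ generates $V$ under the $X_i^-$. The second shows that a vector killed by all $X_i^+$ is killed by all $\tilde x^+_{i,k}$, and so lies in $V_0$. Thus $V$ is simple.
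\end{proof}

\subsection{Specialization}
We now return to $p=1$.

\begin{thm}\label{th:Z}
Let $\rho:\Gamma^\nu\to\Gamma$ be a $\Z$-covering. For every $\Psi$, there is an admissible $\Gamma$-module $M$ of highest weight $\rho_*\Psi$ with $\chi_q(M)=\rho_*\chi_q(L(\Psi))$. In particular, $\rho$ is positive.
\end{thm}

\begin{proof}
Let $R=\C[p^{\pm1}]$. Let $\Lambda\subset V$ be the $R$-span of the vectors obtained from the highest weight vector by applying words in the coefficients of the $X_i^-(z)$. The expansions of $\Psi_i^p(z)$ and $\zeta_e(p^{\nu_e}x)^{\pm1}$ have coefficients in $R$. So, by (R2) and (R3), $\Lambda$ is stable under the coefficients of $\Phi_i^\pm(z)$ and $X_i^+(z)$.

On $V_n$, only finitely many $X_i^-(z)$ are nonzero. Each is killed by a product $P$ of factors $z-a$ with $a\in\bigcup_kp^k\C^\times=R^\times$. Since $R[z^{\pm1}]/(P)$ is a finitely generated $R$-module, induction on $n$ shows that $\Lambda_n$ is finitely generated. It spans $V_n$ by Proposition \ref{pr:generic}. As $R$ is a principal ideal domain, $\Lambda_\beta$ is free of rank $\dim_KV_\beta$. Set $M=\Lambda/(p-1)\Lambda$, a $\Gamma$-module of highest weight $\rho_*\Psi$.

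The space $V_\beta$ has a complete flag stable under all $\Phi_i^\pm(z)$. The eigenvalues on its successive quotients are the $(\Psi')^p$, where $\Psi'$ runs with multiplicities over the $\ell$-weights of $L(\Psi)$ in the degrees lying over $\beta$. Intersecting with $\Lambda_\beta$ gives a stable flag whose successive quotients are free of rank one. Its reduction is a stable complete flag of $M_\beta$ with eigenvalues $\rho_*\Psi'$. This proves the character formula, and Lemma \ref{le:pos} gives positivity.
\end{proof}

\begin{rem}\label{rem}
The module $M$ need not be simple. Take $\Gamma_\infty(1)\to\Gamma_N(1)$ with $N\ge3$, and $\Psi=Y_{0,1}Y_{N,q^2}$. Then $\dim M_{\alpha_0}=2$. On the other hand, $(\rho_*\Psi)_0=q^2(z-q^{-1})/(z-q^3)$ has a single pole, so $\dim L(\rho_*\Psi)_{\alpha_0}=1$.
\end{rem}

\subsection{Locally indicable coverings}
A group is \emph{locally indicable} if each nontrivial finitely generated subgroup maps onto $\Z$. Examples are free groups and torsion-free nilpotent groups. By a \emph{tower} we mean a finite composite of $\Z$-coverings. The following argument is the tower construction used by Howie (\cite{Ho}).

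\begin{lem}\label{le:tower}
Let $G$ be locally indicable, and let $J$ be a finite full subgraph of a $G$-covering $\Gamma^\nu$. Then $J$ is isomorphic over $\Gamma$ to a full subgraph of a tower.
\end{lem}

\begin{proof}
Among all towers $\Gamma'$ and graph maps $f:J\to\Gamma'$ over $\Gamma$, choose one for which $f(J)$ has the most nodes. Let $\eta$ define a $\Z$-covering of $\Gamma'$. Suppose that $s$ is an integer function on the nodes of $J$ with $s(v)-s(u)=\eta_{f(e)}$ for every edge $e:u\to v$. Then $(f,s)$ maps $J$ to $(\Gamma')^\eta$, so maximality gives
\begin{equation}\label{eq:max}
f(u)=f(v)\ \Longrightarrow\ s(u)=s(v).
\end{equation}
Taking $\eta=0$ shows that different components of $J$ have disjoint images.

Suppose that $f(u)=f(v)$ for distinct nodes $u,v$ of a component $J_1$. Multiplying the $\nu_e$ along paths defines a homomorphism $\pi_1(f(J_1),f(u))\to G$. Its image is finitely generated. It is nontrivial, as one sees from a path joining $u$ to $v$. Composing with a surjection of the image onto $\Z$, we get a nonzero class in $H^1(f(J_1),\Z)$. Represent it by $\eta$, extended by zero to the other edges of $\Gamma'$.

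Closed paths in $J_1$ have trivial product in $G$, so a function $s$ as above exists. By \eqref{eq:max}, it descends to $f(J_1)$. Then the class of $\eta$ is zero, a contradiction.

Thus $f$ is injective on nodes. It is then injective on edges, since an edge of $J$ is determined by its origin and its image in $\Gamma$. Finally, take $\eta=0$ on the edges of $f(J)$ and $\eta=\pm1$ on all others. Then $(f,0)$ maps $J$ onto a full subgraph of $(\Gamma')^\eta$.
\end{proof}

\begin{thm}\label{th:G}
If $G$ is locally indicable, then every $G$-covering is positive.
\end{thm}

\begin{proof}
Fix $\Psi$ and $n$, and let $J$ be the full subgraph on $B_n$. Take a tower $\rho':\Gamma'\to\Gamma$ and an embedding $f$ from Lemma \ref{le:tower}, and transport $\Psi$ to an $\ell$-weight $\Psi'$ of $\Gamma'$. All edges at a node $u\in B_{n-1}$ lie in $J$. Since $\rho$ and $\rho'$ are coverings, $f$ maps them onto the edges at $f(u)$. Hence $f(B_n)$ is the corresponding set for $\Psi'$. By Lemma \ref{le:L}(d), the series $\rho_*\chi_q(L(\Psi))$ and $\rho'_*\chi_q(L(\Psi'))$ agree up to height $n$. The latter is positive by Theorem \ref{th:Z}, and $n$ is arbitrary.
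\end{proof}

\subsection{Coverings with torsion}
Let $N\ge4$ be even and $d=1$. Put $a_i=q$ for $i$ even and $a_i=q^2$ for $i$ odd. For $T\subset\Z/N\Z$, set
\[
m_N=\prod_{i\ \mathrm{even}}Y_{i,1}\prod_{j\ \mathrm{odd}}Y_{j,q^3},\qquad A_T=\prod_{i\in T}A_{i,a_i}.
\]
Here $A_{i,a}=Y_{i,aq}Y_{i,aq^{-1}}Y_{i-1,a}^{-1}Y_{i+1,a}^{-1}$. These $\ell$-weights are multiplicatively independent, as one sees by looking at the largest power of $q$ in each class of parameters modulo $q^\Z$.

\begin{lem}\label{le:mult}
Let $k\ge1$, and let $T\ne\emptyset$ have as many even as odd elements. The multiplicity of $m_N^kA_T^{-1}$ in $L(m_N^k)$ is $1$ if $T=\Z/N\Z$, and $0$ otherwise.
\end{lem}

\begin{proof}
Below, $x_i^\pm(z_i)$ denotes the component at $a_i$. By Lemma \ref{le:L}(c), the space in question is spanned by coefficients of products of the $x_i^-(z_i)$, $i\in T$, applied to the highest weight vector $v$. A vector in it is zero if and only if all similar products of the $x_i^+$ kill it.

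Nonadjacent currents commute. For adjacent $i$ even and $j$ odd, both $z_i-qz_j$ and $q^{-1}z_i-z_j$ are nonzero at $(a_i,a_j)$. So, by (R4), it is enough to use
\[
\mathsf F=\prod_{j\ \mathrm{odd}}x_j^-(z_j)\prod_{i\ \mathrm{even}}x_i^-(z_i),\qquad
\mathsf E=\prod_{i\ \mathrm{even}}x_i^+(z_i)\prod_{j\ \mathrm{odd}}x_j^+(z_j),
\]
with all indices in $T$. Write $\mathsf F[f]$ for the constant term of $f\mathsf F$. The multiplicity is the rank of the scalar-valued form $(h,f)\mapsto\mathsf E[h]\mathsf F[f]v$.

By (R2) and (R3), this form is the iterated residue at $(a_i)_{i\in T}$ of
\[
fh\prod_{i\in T}(m_N^k)_i(z_i)\prod_{i\sim j}\frac{z_j-q^{-1}z_i}{q^{-1}z_j-z_i}\prod_{i\in T}\frac{dz_i}{z_i}.
\]
Here $i\sim j$ runs over the adjacent pairs in $T$ with $i$ even, and each fraction is expanded in nonnegative powers of $z_i-a_i$. Put $z_i=a_i(1+u_i)$. Up to multiplying $fh$ by a fixed invertible power series, the residue is the coefficient of $\prod_{i\in T}u_i^{-1}$ in $fh\,\Xi$, where
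\[
\Xi=\prod_{i\ \mathrm{even}}u_i^{-k}\prod_{j\ \mathrm{odd}}u_j^{k}\prod_{i\sim j}(u_j-u_i)^{-1}.
\]
If $T$ is a proper subset, then $\Xi$ is homogeneous of degree greater than $-|T|$, and the form is zero. If $T=\Z/N\Z$, the degree is $-|T|$, so only the constant term of $fh$ contributes. It is multiplied by the coefficient of $\prod_{i\ \mathrm{even}}u_i^{k-1}$ in $\prod_{j\ \mathrm{odd}}\sum_{r=0}^{k-1}u_{j-1}^ru_{j+1}^{k-1-r}$, which is $k\ne0$.
\end{proof}

\begin{prop}\label{pr:torsion}
For even $N\ge4$ and $k\ge2$, the covering $\Gamma_{kN}(1)\to\Gamma_N(1)$ is not positive. Hence every group with torsion has a covering that is not positive.
\end{prop}

\begin{proof}
We have $\rho_*m_{kN}=m_N^k$. Positivity and Lemma \ref{le:mult} would force $m_N^kA_{\Z/N\Z}^{-1}$ to occur in $\rho_*\chi_q(L(m_{kN}))$. It can only come from $m_{kN}A_T^{-1}$ with $T\subset\Z/kN\Z$ a set of representatives modulo $N$. These have multiplicity zero by the same lemma. For the last assertion, put an element of order $k$ on one edge of the cycle and the identity elsewhere. The covering is then a disjoint union of copies of $\Gamma_{kN}(1)$.
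\end{proof}

We do not know what happens for torsion-free groups that are not locally indicable. Lemma \ref{le:mult} also shows that $\chi_q(L(m_N^k))^2\ne\chi_q(L(m_N^{2k}))$, so all the modules $L(m_N^k)$ are imaginary.

\section{The folding functor}

The lattice in Theorem \ref{th:Z} depends on a highest weight vector. In this section, we give a construction that applies to all modules at once. Let $N\ge3$, and write $q=\exp(\pi\sqrt{-1}\hbar)$, so that $\hbar\notin\mathbb Q$.

\subsection{Yangians}
The Yangian $\Y(\mathfrak g)$ of a simply-laced Kac--Moody algebra $\mathfrak g$ has generators $\xi_{i,r},y^\pm_{i,r}$ $(r\in\N)$, and each defining relation involves at most two nodes (see \cite{GNW,GTL}). Set
\[
h_i=\xi_{i,0},\quad y_i^\pm=y^\pm_{i,0},\quad t_i=\xi_{i,1}-\tfrac\hbar2h_i^2,\quad \xi_i(u)=1+\hbar\sum_r\xi_{i,r}u^{-r-1}.
\]
All the generators are recovered from
\begin{equation}\label{eq:higher}
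y^\pm_{i,r+1}=\pm\tfrac12[t_i,y^\pm_{i,r}],\qquad \xi_{i,r}=[y^+_{i,r},y_i^-].
\end{equation}
In type $A$ we identify $y_a^+,y_a^-$ with the matrix units $E_{a,a+1},E_{a+1,a}$. For $a<b$, let $\alpha_{ab}$ be the root of $E_{ab}$, and let $w_{ab}=E_{ba}\otimes E_{ab}$. Write $\square x=x\otimes1+1\otimes x$. We need three known results.

\smallskip\noindent
(F1) \cite[Theorem 2.13]{GNW}. For $n\ge3$, the algebra $\Y(\fsl_n)$ is presented by $h_i,y_i^\pm,t_i,y^\pm_{i,1}$. The relations are the Chevalley--Serre relations for $h_i,y_i^\pm$, the relations $[h_i,t_j]=0$ and $[h_i,y^\pm_{j,1}]=\pm c_{ij}y^\pm_{j,1}$, and
\begin{align*}
&(\mathrm Y1)\quad [t_i,y_j^\pm]=\pm c_{ij}y^\pm_{j,1},\\
&(\mathrm Y2)\quad [y^+_{i,1},y_j^-]=[y_i^+,y^-_{j,1}]=\delta_{ij}\big(t_i+\tfrac\hbar2h_i^2\big),\\
&(\mathrm Y3)\quad [y^\pm_{i,1},y_j^\pm]-[y_i^\pm,y^\pm_{j,1}]=\pm\tfrac\hbar2c_{ij}(y_i^\pm y_j^\pm+y_j^\pm y_i^\pm),\\
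&(\mathrm Y4)\quad [t_i,t_j]=0.
\end{align*}

\noindent
(F2) \cite[Section 4]{GNW}, \cite{Kn}. The coproduct of $\Y(\fsl_n)$ is $\square$ on $\fsl_n$, and
\[
\Delta(t_i)=\square t_i+\theta(t_i),\qquad \theta(t_i)=-\hbar\sum_{a<b}\alpha_{ab}(h_i)\,w_{ab}.
\]
For $\fsl_2$, with simple root $\alpha$, the difference $\Delta\xi(u)-\xi(u)\otimes\xi(u)$ has only components of weights $(-k\alpha,k\alpha)$ with $k>0$.

\smallskip\noindent
(F3) \cite[Sections 3 and 5--7]{GTL}. Fix a set $\Pi$ of representatives of $\C/\Z$ stable under $\pm\hbar/2$, and let $\mathfrak g$ have finite rank. Consider the integrable $\Y(\mathfrak g)$-modules in $\mathcal O$ on which the eigenvalues of the $\xi_i(u)$ have all zeros and poles in $\Pi$. Their category is equivalent to $\Oi$ for the quantum affinization of $\mathfrak g$. The equivalence preserves the underlying weight spaces and linear maps. In both directions, the operators at a node are built from the operators at that node alone. On joint eigenvalues, it replaces each factor $(u-a+\hbar)/(u-a)$ by $(qz-q^{-1}\mathsf a)/(z-\mathsf a)$, where $\mathsf a=\exp(2\pi\sqrt{-1}a)$.

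\smallskip
By \eqref{eq:higher}, we also have $\Delta(y^\pm_{i,1})=\square y^\pm_{i,1}+\theta(y^\pm_{i,1})$ with $\theta(y^\pm_{i,1})=\pm\frac12[\theta(t_i),\square y_i^\pm]$. For $\fsl_\infty$, we read the $\theta$'s as formal sums.

\subsection{An action of the affine Yangian}
Let $V=\bigoplus_{\beta\in Q^+}V_\beta$ be a graded $\Y(\fsl_\infty)$-module with all $V_n$ finite-dimensional. An operator has \emph{weight} $\gamma$ if it maps each $V_\beta$ to $V_{\beta-\gamma}$. Let $\sigma$ be the automorphism of $\Y(\fsl_\infty)$ that shifts the nodes by $N$. All congruences below are modulo $N$.

We use the basis of $\fsl_\infty$ formed by the $h_a$ and the $E_{ab}$ with $a\ne b$, of heights $0$ and $b-a$. Let $\mathcal D$ be the space of formal combinations of tensors $u\otimes v$ of basis vectors in which the height of $v$ is bounded below, the total height is bounded, and the distance between the sets of indices of $u$ and $v$ is bounded. Extend the rule
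\[
\mu(u\otimes v)=\sum_{k>0}u\,\sigma^k(v)
\]
to $\mathcal D$. This gives finite sums on each $V_n$. Indeed, only finitely many basis vectors of height above a given bound act nontrivially on $V_n$. So there are finitely many choices for $\sigma^k(v)$, then for $u$, and then for $k$.

For $i\in\Z/N\Z$, define the following operators on $V$:
\begin{gather*}
\bh_i=\sum_{a\equiv i}h_a,\qquad \by_i^\pm=\sum_{a\equiv i}y_a^\pm,\\
\bt_i=\sum_{a\equiv i}\big(t_a+\mu\theta(t_a)\big),\qquad \by^\pm_{i,1}=\sum_{a\equiv i}\big(y^\pm_{a,1}+\mu\theta(y^\pm_{a,1})\big).
\end{gather*}
Explicitly, $\bt_i=\tau_i+R_i$, where
\[
\tau_i=\sum_{a\equiv i}t_a,\quad R_i=-\hbar\sum_{k>0}\sum_{a<b}\alpha_{ab}(\bh_i)W^k_{ab},\quad W^k_{ab}=E_{ba}E_{a+kN,\,b+kN}.
\]
The term $R_i$ is modelled on the interaction in the spin Calogero--Sutherland representations of \cite{U,Gu}.

\begin{prop}\label{pr:yang}
These operators define an action of $\Y(\widehat{\fsl}_N)$ on $V$.
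\end{prop}

\begin{proof}
Define the higher generators by \eqref{eq:higher}. Any two nodes of the cycle lie in a subdiagram of type $A_{N-1}$. So it suffices to check the relations in (F1). Those preceding (Y1) are immediate.

\smallskip\noindent\textbf{Step 1: (Y1)--(Y3).}
Applying $\Delta$ to these relations in $\Y(\fsl_n)$ and letting the interval of nodes grow, we get
\begin{align*}
&[\theta(t_a),\square y_b^\pm]=\pm c_{ab}\theta(y^\pm_{b,1}),\\
&[\theta(y^+_{a,1}),\square y_b^-]=[\square y_a^+,\theta(y^-_{b,1})]=\delta_{ab}\big(\theta(t_a)+\hbar\,h_a\otimes h_a\big),\\
&[\theta(y^\pm_{a,1}),\square y_b^\pm]-[\square y_a^\pm,\theta(y^\pm_{b,1})]=\pm\hbar c_{ab}(y_a^\pm\otimes y_b^\pm+y_b^\pm\otimes y_a^\pm).
\end{align*}
The derivations $\mathrm{ad}\,\by_j^\pm$ commute with $\sigma$ and preserve $\mathcal D$, so they commute with $\mu$. Sum the three identities over $a\equiv i$ and $b\equiv j$, apply $\mu$, and add the corresponding sums of relations of $\Y(\fsl_\infty)$. The left sides become those of (Y1)--(Y3) for the new operators. So do the right sides, because $\sum_{a\equiv i}c_{ab}=c_{ij}$ for $b\equiv j$ and, with the signs omitted,
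\begin{gather*}
\bh_i^2=\sum_{a\equiv i}\big(h_a^2+2\mu(h_a\otimes h_a)\big),\\
c_{ij}(\by_i\by_j+\by_j\by_i)=\sum_{a\equiv i,\ b\equiv j}c_{ab}\big(y_ay_b+y_by_a+2\mu(y_a\otimes y_b+y_b\otimes y_a)\big).
\end{gather*}
The last formula uses $[y_a,y_{b+kN}]=0$ for $|a-b|\le1$ and $k\ne0$.

\smallskip\noindent\textbf{Step 2: (Y4).}
Put $\omega(\alpha,\alpha')=\alpha(\bh_i)\alpha'(\bh_j)-\alpha(\bh_j)\alpha'(\bh_i)$. The number $\alpha_{ab}(\bh_i)$ depends only on the residues of $a$ and $b$, and is antisymmetric in them. Hence $\omega(\alpha_{ab},\alpha_{bc})=0$ unless $a,b,c$ have distinct residues. When they do, the copies of $\fsl_3$ on the index sets $\{a,b,c\}+nN$, $n\in\Z$, commute with each other. Set
\[
S=\hbar^2\sum_{k>0}\sum_{a<b<c}\omega(\alpha_{ab},\alpha_{bc})\,[W^k_{ab},W^k_{bc}].
\]
Only finitely many $W^k_{ab}$ are nonzero on each $V_n$, so such sums can be rearranged freely.

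Take the component of weight $(-\alpha_{ac},\alpha_{ac})$ in $[\Delta t_{a'},\Delta t_{b'}]=0$, and sum over $a'\equiv i$ and $b'\equiv j$. This gives the finite identity
\[
\big[\alpha_{ac}(\bh_j)\square\tau_i-\alpha_{ac}(\bh_i)\square\tau_j,\ w_{ac}\big]=\hbar\sum_{a<b<c}\omega(\alpha_{ab},\alpha_{bc})[w_{ab},w_{bc}],
\]
where only $b$ is summed. Apply $u\otimes v\mapsto u\sigma^k(v)$, and sum over $a<c$ and $k>0$. Since $\mathrm{ad}\,\tau_i$ commutes with $\sigma$, we find
\begin{equation}\label{eq:S1}
[\tau_i,R_j]-[\tau_j,R_i]=-S .
\end{equation}

Next, $[R_i,R_j]$ is the sum of the terms $\hbar^2\omega(\alpha_{ab},\alpha_{a'b'})[W^k_{ab},W^{k'}_{a'b'}]$ over unordered pairs. A term is zero unless $\{a,b\}$ and $\{a',b'\}$ reduce to two-element sets of residues with exactly one common element. In that case, translate $\{a',b'\}$ by a multiple of $N$ so that it meets $\{a,b\}$. The union is a triple with distinct residues, determined by the pair up to translation by $N\Z$.

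Fix such a triple. Write $w_\alpha^{nn'}$ for the tensor $w_\alpha$ placed in the $n$-th and $n'$-th of its copies of $\fsl_3$. The pairs belonging to the triple are exactly the pairs $w_\alpha^{nn'},w_{\alpha'}^{ll'}$ with $n<n'$, $l<l'$, and $\alpha\ne\alpha'$ positive roots of $\fsl_3$. Their contribution is therefore
\[
\sum_{n<n'}\sum_{l<l'}[\mathsf r_i^{nn'},\mathsf r_j^{ll'}],\qquad \mathsf r_i=-\hbar\sum_\alpha\alpha(\bh_i)w_\alpha\in\fsl_3\otimes\fsl_3 .
\]
By (F2), $\mathsf r_i=\Delta t-\square t$ and $\mathsf r_j=\Delta t'-\square t'$ for commuting elements $t,t'$ of $\Y(\fsl_3)$. Their threefold coproducts commute. Subtracting the three copies of $[\Delta t,\Delta t']=0$ from this relation shows that the terms involving three given distinct copies of $\fsl_3$ add up to zero. Terms involving four distinct copies vanish. What remains is $\sum_{n<n'}[\mathsf r_i,\mathsf r_j]^{nn'}$, and for the triple $a<b<c$ we have $[\mathsf r_i,\mathsf r_j]=\hbar^2\omega(\alpha_{ab},\alpha_{bc})[w_{ab},w_{bc}]$.

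Summing over the triples modulo translation gives $[R_i,R_j]=S$. With \eqref{eq:S1} and $[\tau_i,\tau_j]=0$, this proves (Y4).
\end{proof}

To find the eigenvalues of the new Cartan currents $\boldsymbol\xi_i(u)$, we insert the generic parameter once more, now additively. A similar use of a large parameter occurs in \cite{GTLW}.

\begin{prop}\label{pr:eig}
On each weight space for $\widehat{\fsl}_N$, the families $(\boldsymbol\xi_i(u))_i$ and $\big(\prod_{a\equiv i}\xi_a(u)\big)_i$ have the same joint eigenvalues, with multiplicities.
\end{prop}

\begin{proof}
Give an operator of weight $\gamma=\sum\gamma_a\alpha_a$ the degree $\kappa\in\Z^N$, where $\kappa_j=\sum_kk\gamma_{j+kN}$ for $0\le j<N$. If $\gamma$ folds to zero, this does not depend on the choice of representatives $j$. The operator $W^k_{ab}$ has degree $k$ times the fold of $\alpha_{ab}$, which lies in $\N^N\setminus\{0\}$.

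We claim that all components of $\boldsymbol\xi_i(u)$ have degree in $\N^N$, and that the component of degree $0$ is $\prod_{a\equiv i}\xi_a(u)$. The proposition then follows by filtering $V$ by total degree. By rotation, we may take $i=1$.

For $1\le j<N$ and a variable $s$, put
\[
K_j=\sum_kk\,h_{j+kN},\quad \bt_j(s)=\bt_j+sK_j,\quad \by^\pm_{j,1}(s)=\by^\pm_{j,1}+s\sum_kk\,y^\pm_{j+kN}.
\]
Together with $\bh_j$ and $\by_j^\pm$, these satisfy (F1) for $\fsl_N$. For (Y1)--(Y3), this holds because the copies of $\fsl_N$ on the nodes $kN+1,\dots,kN+N-1$ commute. For (Y4), note that $[K_j,W^k_{ab}]=k\alpha_{ab}(\bh_j)W^k_{ab}$, so $[K_j,\bt_l]$ is symmetric in $j$ and $l$.

Let $Z$ be the resulting action of $\xi_{1,r}$ on some $V_n$. It is polynomial in $s$ and commutes with every $\bt_j(s)$. By \eqref{eq:higher}, it is a polynomial in $\by_1^\pm$ and $\bt_1(s)$. Hence its components satisfy $\kappa_j\ge0$ for $j\ne1$.

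Let $Z_\kappa\ne0$ be a component with $\kappa$ minimal in the product order. The part of degree $\kappa$ in $[\bt_j(s),Z]=0$ reads
\[
[\tau_j,Z_\kappa]+s(2\kappa_j-\kappa_{j-1}-\kappa_{j+1})Z_\kappa=0\qquad(1\le j<N,\ \kappa_N=\kappa_0).
\]
The highest power of $s$ shows that $2\kappa_j=\kappa_{j-1}+\kappa_{j+1}$. So all $\kappa_j$ are equal, and therefore nonnegative. This proves the first half of the claim.

Now set $s=0$. The part of $\boldsymbol\xi_1(u)$ with $\kappa_j=0$ for all $j\ne1$ is computed from \eqref{eq:higher} by replacing $\bt_1$ with its corresponding part,
\[
\sum_{a\equiv1}t_a-2\hbar\sum_{a<b,\ a\equiv b\equiv1}y_a^-y_b^+ .
\]
This is the iterated coproduct of $t\in\Y(\fsl_2)$, acting through the commuting copies at the nodes $a\equiv1$, of which only finitely many matter on $V_n$. By (F2), the iterated coproduct of $\xi(u)$ is $\prod_{a\equiv1}\xi_a(u)$ plus terms with $\kappa_1>0$. The claim follows.
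\end{proof}

\subsection{The main result}
Let $\Oi^{\mathrm{fl}}(\U_\infty)$ be the category of modules of finite length in $\Oi(\U_\infty)$.

\begin{thm}\label{th:main}
Conjecture \ref{conj} holds for every $N\ge2$. Moreover, for $N\ge3$:
\begin{enumerate}
\item For every $d\in\C^\times$ and every dominant monomial $m$ of $\U_\infty$, the series $F_{N,d}\,\chi_q(L(m))$ is the $q$-character of an integrable highest weight $\E_N(d)$-module.
\item There is an exact faithful functor $\mathcal F:\Oi^{\mathrm{fl}}(\U_\infty)\to\Oi(\E_N(1))$ which preserves the underlying vector spaces and satisfies
\[
\chi_q(\mathcal F(V))=F_{N,1}\,\chi_q(V).
\]
\end{enumerate}
\end{thm}

\begin{proof}
(1) The map $\Gamma_\infty(d)\to\Gamma_N(d)$ is the $\Z$-covering with $\nu=1$ on the edge $N-1\to0$ and $\nu=0$ on the other edges and loops. Theorem \ref{th:Z} gives a highest weight module $M=\Lambda/(p-1)\Lambda$ with the required character. By Proposition \ref{pr:generic} and Lemma \ref{le:serre}, all relations of the quantum affinization hold on $V$, with $d_{N-1,0}=dp$. Their coefficients lie in $R$, so $M$ is an $\E_N(d)$-module.

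Fix $i$ and $n$. The currents $x_a^-(z)$ with $a\equiv i$ commute for different $a$, and almost all of them kill $L(m)_n$. By local finiteness, they generate from $L(m)_n$ a finite-dimensional space, which is stable under all $\phi_b(z)$. Its $K$-span is thus stable under $X_i^-(z)$. Hence $x^-_{i,0}$ is locally nilpotent on $M$, and $M$ is integrable.

(2) A module $V$ in $\Oi^{\mathrm{fl}}(\U_\infty)$ splits according to the classes of its weights modulo the root lattice. By Lemma \ref{le:L}, each summand is $Q^+$-graded with finite-dimensional $V_n$. For every finite interval of nodes, $V$ is a sum of finite-dimensional modules, to which (F3) applies. These constructions are compatible, as they work node by node. So $V$ becomes a $\Y(\fsl_\infty)$-module.

By Proposition \ref{pr:yang}, $V$ is a $\Y(\widehat{\fsl}_N)$-module. We let the degree derivation act through a fixed integral linear form on the weight lattice of $\fsl_\infty$ that equals $1$ on $\alpha_a$ for $a\equiv0$ and $0$ on the other simple roots. The module is in $\mathcal O$. It is integrable, because $\by_i^\pm$ is a locally finite sum of commuting locally nilpotent operators. By Proposition \ref{pr:eig}, the zeros and poles of its eigenvalues lie in $\Pi$. Hence (F3) turns it into an $\E_N(1)$-module $\mathcal F(V)$.

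Each step preserves the underlying spaces and linear maps, so $\mathcal F$ is exact and faithful. The character formula follows from Proposition \ref{pr:eig}, since the rule for eigenvalues in (F3) is multiplicative and is the same at all nodes.

Either (1) or (2) proves the conjecture for $N\ge3$. For $N=2$, the algebra in \cite{H3} has modified relations, for which $A_{i,a}=Y_{i,aq}Y_{i,aq^{-1}}Y_{i+1,a}^{-2}$. Its simple modules in $\Oi$ are simple $\Gamma_2(1)$-modules. By \cite{H3}, a folded character is an integral combination of their $q$-characters, and the coefficients are nonnegative by Theorem \ref{th:Z}.
\end{proof}

\begin{thebibliography}{GTLW}

\bibitem[BT]{BT} M. Bershtein and A. Tsymbaliuk, {\em Homomorphisms between different quantum toroidal and affine Yangian algebras}, J. Pure Appl. Algebra {\bf 223} (2019), 867--899.

\bibitem[CHKT]{CHKT} F. Chen, X. Huang, F. Kong, and S. Tan, {\em Quantum vertex algebra associated to quantum toroidal $\mathfrak{gl}_N$}, arXiv:2405.09386.

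\bibitem[FR]{FR} E. Frenkel and N. Reshetikhin, {\em The $q$-characters of representations of quantum affine algebras and deformations of $\mathcal W$-algebras}, Contemp. Math. {\bf 248} (1999), 163--205.

\bibitem[GKV]{GKV} V. Ginzburg, M. Kapranov, and E. Vasserot, {\em Langlands reciprocity for algebraic surfaces}, Math. Res. Lett. {\bf 2} (1995), 147--160.

\bibitem[GNW]{GNW} N. Guay, H. Nakajima, and C. Wendlandt, {\em Coproduct for Yangians of affine Kac--Moody algebras}, Adv. Math. {\bf 338} (2018), 865--911.

\bibitem[GTL]{GTL} S. Gautam and V. Toledano Laredo, {\em Yangians, quantum loop algebras, and abelian difference equations}, J. Amer. Math. Soc. {\bf 29} (2016), 775--824.

\bibitem[GTLW]{GTLW} S. Gautam, V. Toledano Laredo, and C. Wendlandt, {\em The meromorphic $R$-matrix of the Yangian}, Progr. Math. {\bf 340} (2021), 201--269.

\bibitem[Gu]{Gu} N. Guay, {\em Cherednik algebras and Yangians}, Int. Math. Res. Not. (2005), 3551--3593.

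\bibitem[Ha]{Ha} T. Hayashi, {\em $q$-analogues of Clifford and Weyl algebras: spinor and oscillator representations of quantum enveloping algebras}, Commun. Math. Phys. {\bf 127} (1990), 129--144.

\bibitem[H1]{H1} D. Hernandez, {\em Representations of quantum affinizations and fusion product}, Transform. Groups {\bf 10} (2005), 163--200.

\bibitem[H2]{H2} D. Hernandez, {\em Drinfeld coproduct, quantum fusion tensor category and applications}, Proc. Lond. Math. Soc. {\bf 95} (2007), 567--608.

\bibitem[H3]{H3} D. Hernandez, {\em The algebra $\U_q(\hat{sl}_\infty)$ and applications}, J. Algebra {\bf 329} (2011), 147--162.

\bibitem[Ho]{Ho} J. Howie, {\em On pairs of $2$-complexes and systems of equations over groups}, J. Reine Angew. Math. {\bf 324} (1981), 165--174.

\bibitem[Kn]{Kn} H. Knight, {\em Spectra of tensor products of finite dimensional representations of Yangians}, J. Algebra {\bf 174} (1995), 187--196.

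\bibitem[Ma]{Ma} M. Mansuy, {\em Extremal loop weight modules for $\U_q(\hat{sl}_\infty)$}, arXiv:1309.4298.

\bibitem[Mi]{Mi} K. Miki, {\em Representations of quantum toroidal algebra $U_q(\fsl_{n+1,tor})$ $(n\ge2)$}, J. Math. Phys. {\bf 41} (2000), 7079--7098.

\bibitem[MM]{MM} K. Misra and T. Miwa, {\em Crystal base for the basic representation of $U_q(\widehat{\fsl}(n))$}, Commun. Math. Phys. {\bf 134} (1990), 79--88.

\bibitem[Na]{Na} H. Nakajima, {\em Quiver varieties and finite dimensional representations of quantum affine algebras}, J. Amer. Math. Soc. {\bf 14} (2001), 145--238.

\bibitem[NW]{NW} A. Negu\c t and K. Wang, {\em Folding shuffle algebras and twisted $q$-characters}, arXiv:2606.02471.

\bibitem[Si]{Si} L. Silberberg, {\em Folding of cluster algebras and quantum toroidal algebras}, arXiv:2601.02221.

\bibitem[U]{U} D. Uglov, {\em Yangian Gelfand--Zetlin bases, $\mathfrak{gl}_N$-Jack polynomials and computation of dynamical correlation functions in the spin Calogero--Sutherland model}, Commun. Math. Phys. {\bf 191} (1998), 663--696.

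\bibitem[VV]{VV} M. Varagnolo and E. Vasserot, {\em Double-loop algebras and the Fock space}, Invent. Math. {\bf 133} (1998), 133--159.

\end{thebibliography}
\end{document}
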